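\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\newcommand{\MLAPD}{\mbox{MLAP-D}}
\newcommand{\JRPD}{\mbox{JRP-D}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\round}{\mathsf{Round}}
\newcommand{\cost}{\mathsf{cost}}

\begin{document}

\title{Breaking the Factor of 2 for\\ the Multi-Level Aggregation Problem with Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Multi-Level Aggregation Problem with Deadlines ($\MLAPD$), demands with time
windows are located at the nodes of a rooted tree. They are served by orders, each
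of which is a rooted subtree and costs the weight of that subtree. Trees with two
levels give the Joint Replenishment Problem with Deadlines, whose approximation ratio
was lowered in several steps from $2$ to $1.574$. For general trees, the best ratio
has been $2$ since 2006.

We give a randomized $16/9$-approximation algorithm for trees of arbitrary depth. It
rounds the standard linear-program (LP) relaxation, and in expectation it loses a
factor of less than $16/9$ at each node separately. We also show that the integrality
gap of this relaxation is at least $1/\ln 2>1.442$.
\end{abstract}

\section{Introduction}

The \emph{Multi-Level Aggregation Problem with Deadlines} ($\MLAPD$) asks how to time
shipments through a distribution hierarchy. Each use of a stage of the hierarchy has a
fixed cost, regardless of the amount shipped, so it pays to serve many demands
together. Deadlines limit how long a demand can wait for others.

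An instance consists of
\begin{itemize}
\item a rooted tree $\calT$, in which $p(v)$ denotes the parent of a node $v$;
\item a rational \emph{ordering cost} $w_v\ge 0$ for each node $v$;
\item a set $\calD$ of $n$ \emph{demands} $(v,r,d)$, where $v$ is a node, $r$ is a
release time, and $d\ge r$ is a deadline.
\end{itemize}
An \emph{order} consists of a time $t$ and a subtree that contains the root. Its cost
is the sum of $w_v$ over the subtree. It satisfies a demand $(v,r,d)$ if $v$ belongs to
the subtree and $r\le t\le d$. The goal is to satisfy all demands at minimum total cost.

We describe a \emph{schedule} by listing, for each node $v$, the set $S_v$ of times at
which $v$ takes part in an order. The problem is then to minimize $\sum_v w_v|S_v|$
subject to
\[
S_v\subseteq S_{p(v)}\quad\text{for each non-root node } v,
\qquad\qquad
S_v\cap[r,d]\neq\emptyset\quad\text{for each }(v,r,d)\in\calD .
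\]
Only the relative order of the release times and deadlines matters. We therefore take
these times, and all order times, to lie in $[U]=\{1,\dots,U\}$, where $U\le 2n$. We
also discard every node that has no demand in its subtree.

When $\calT$ consists of a root (the warehouse) and its children (the retailers),
$\MLAPD$ is the \emph{Joint Replenishment Problem with Deadlines} ($\JRPD$).

\myparagraph{Previous results.}
Becchetti et al.~\cite{becchetti}, in a study of message aggregation in sensor networks
first published in 2006, obtained ratio $2$ for arbitrary trees by LP rounding.
Bienkowski et al.~\cite[Section~8]{mlap} later gave a simpler, combinatorial
$2$-approximation that processes the tree from the root down.

For two levels, much more is known. The ratio for $\JRPD$ went from $2$~\cite{lrs} to
$1.8$~\cite{lrss}, then to $5/3$~\cite{nonner}, and then to $1.574$ in the work of
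Bienkowski, Byrka, Chrobak, Dobbs, Nowicki, Sviridenko, \'Swirszcz and
Young~\cite{jrpd}, who also proved a lower bound of $1.245$ on the integrality gap.
The two-level problem is already APX-hard~\cite{nonner}. Paths, in contrast, can be
solved exactly in polynomial time~\cite{chains}.

The algorithms of~\cite{nonner,jrpd} place the warehouse orders at random and let each
retailer join as few of them as possible. The retailers benefit from the randomness of
the warehouse orders. But the orders that a retailer keeps need not be random in the
same sense, so the argument does not pass to a further level. To our knowledge, no
ratio below $2$ has been obtained for general trees.

\myparagraph{Our contributions.}
We prove that $\MLAPD$ has a randomized $16/9$-approximation algorithm
(Theorem~\ref{thm:main}). The guarantee does not depend on the depth or the degrees of
the tree, and it holds against the standard LP relaxation. The rounding procedure
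does not use the costs: for each node, the expected number of orders is less than
$16/9$ times the fractional number. We complement this with a lower bound of $1/\ln 2$
on the integrality gap (Theorem~\ref{thm:gap}).

Two ingredients of the algorithm are familiar. One is to sample orders from the
fractional solution and repair what the sample leaves unserved; sampling from the LP
is used for related inventory problems in~\cite{nagarajan,bosman}. The other is to
obtain each node's orders by thinning its parent's, which costs a factor of~$2$, as
in~\cite{mlap}. The new ingredient is a \emph{route table}, which stores a repair for
every possible gap between sampled orders. We show that such a table can be passed
down the tree so that its repairs all follow one sparse schedule, and so that it stays
independent of the sample at the current node.

\myparagraph{Other related work.}
Deadlines are a special case of waiting costs. With general waiting costs, the best
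published ratio for two levels is $1.791$~\cite{soda14}. For arbitrary trees, the
$2$-approximation of Levi, Roundy and Shmoys for the assembly problem~\cite{lrs} was
adapted by Pedrosa to give ratio $2+\epsilon$ (see~\cite{mlap}). Tree costs are a
special case of both submodular and routing costs~\cite{cheung,nagarajan}, for which
Bosman and Olver~\cite{bosman} gave doubly logarithmic ratios. Online, $O(D)$-competitive
algorithms are known for trees of depth $D$, both with deadlines~\cite{bfnt} and with
waiting costs~\cite{ahmadian}.

\section{Upper Bound of 16/9}\label{sec:upper}

\myparagraph{The LP relaxation.}
The variable $x_v(t)$ represents the extent to which node $v$ takes part in an order at
time $t$.
\begin{alignat*}{2}
\text{minimize}\qquad \cost(x)&=\textstyle\sum_{v}\sum_{t\in[U]} w_v\,x_v(t) \\
\text{subject to}\qquad x_v(t)&\le x_{p(v)}(t)
   &\qquad&\text{for all non-root } v \text{ and } t\in[U],\\
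\textstyle\sum_{t=r}^{d}x_v(t)&\ge 1 &&\text{for all }(v,r,d)\in\calD,\\
0\le x_v(t)&\le 1 &&\text{for all } v \text{ and } t\in[U].
\end{alignat*}
Fix a feasible solution $x$, and let $X_v=\sum_t x_v(t)$. Each node has a demand in its
subtree, so $X_v\ge 1$.

\myparagraph{Short and long intervals.}
Let $N=U+1$. The times $0$ and $N$ serve only as endpoints; no orders are placed there.
For integers $0\le a<b\le N$, the \emph{mass} of the open interval $(a,b)$ at node $v$ is
\[
\mu_v(a,b)=\sum_{a<t<b}x_v(t).
\]
The interval is \emph{short} for $v$ if $\mu_v(a,b)<1$, and \emph{long} otherwise. A
subinterval of a short interval is short, and an interval that is short for $p(v)$ is
short for $v$.

The \emph{gaps} of a set $A\subseteq[U]$ are the intervals $(a,b)$ between consecutive
elements of $A\cup\{0,N\}$. For each demand $(v,r,d)$, the interval $(r-1,d+1)$ is long
for $v$. Hence, if all gaps of $S_v$ are short for $v$, then $S_v$ satisfies all demands
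at $v$.

\myparagraph{The rounding guarantee.}
Our algorithm $\round_c$ has one parameter, a sampling rate $c>0$. Define
\[
F(c)=c+(1+c)\,e^{-c}+e^{-2c}.
\]

\begin{lemma}\label{lem:round}
For every $c>0$ and every feasible LP solution $x$, Algorithm $\round_c$ returns a
feasible schedule, and $\E\,|S_v|\le F(c)\,X_v$ for every node $v$.
\end{lemma}

Note that $F(0)=2$ and $F'(0)=-1$. We will take $c=1/2$.

\myparagraph{The idea.}
The following two paragraphs are motivation only. Measure distance by mass at $v$, and
sample times at rate $c$ per unit of mass. The long gaps of the sample must be repaired
with orders of the parent. A gap of mass $g$ may need $2\lfloor g\rfloor$ of them, and
this estimate gives a ratio above $2$ for every $c>0$. Suppose, however, that the
repairs come from a set $B$ that has short gaps, has two points per unit of mass, and
is \emph{independent} of the sample. On average, four points of $B$ lie within distance
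$1$ of a sampled time. Only the outermost two are still needed, so we add one order and
save two.

The difficulty is that the deleted points are lost to all descendants of $v$, including
those whose samples omit the time that justified the deletion. What is available at a
node therefore depends on the samples of all its ancestors, and these contain the
node's own sample. We resolve this by preparing repairs for all possible samples at
once. A random choice affects these prepared repairs only after it has dropped out of
the sample.

\subsection{Route tables}

A \emph{route} for $(a,b)$ is an increasing, possibly empty, sequence of integers in
$(a,b)$, called its \emph{stops}. We also treat a route as a set. It is \emph{valid} for
$v$ if its stops cut $(a,b)$ into open intervals that are all short for $v$.

A \emph{table} $R$ specifies a route $R(a,b)$ for every pair $0\le a<b\le N$. It is valid
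for $v$ if all its routes are. The \emph{completion} of a set $A\subseteq[U]$ is
\[
R[A]\;=\;A\;\cup\bigcup_{(a,b)\text{ a gap of }A}R(a,b).
\]
If $R$ is valid for $v$, then all gaps of $R[A]$ are short for $v$, whatever $A$ is.

We need nested intervals to have almost the same routes. Call $R$ \emph{coherent} if
every nonempty route $R(a,b)=(s_1,\dots,s_k)$ satisfies the following conditions.
\begin{enumerate}[label=(c\arabic*),leftmargin=*]
\item\label{c1} For every $b'\ge b$, the route $R(a,b')$ begins with
$s_1,\dots,s_{k-1},s$ for some $s\ge s_k$.
\item\label{c2} For every $a'\le a$, the route $R(a',b)$ ends with
$s,s_2,\dots,s_k$ for some $s\le s_1$.
\end{enumerate}
In particular, these routes have at least $k$ stops. Reversing time exchanges the two
conditions. The \emph{full table}, in which $R(a,b)$ consists of all integers in
$(a,b)$, is coherent and is valid for every node.

The \emph{backbone} of a table is the route $B=R(0,N)$. A \emph{link} is an interval
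$(t,t')$ between two consecutive stops of $B$. The next lemma says that each route
follows the backbone, except that its first and last stops may be moved inward.

\begin{lemma}\label{lem:align}
Let $R$ be coherent, and let $R(a,b)=(s_1,\dots,s_k)$ with $k\ge 2$. Then there are
unique consecutive backbone stops $t_1<\dots<t_k$ such that
\[
t_1\le s_1,\qquad t_i=s_i\ \text{ for } 1<i<k,\qquad t_k\ge s_k .
\]
Moreover, $t_2$ is the second stop of $R(a,N)$, and $t_{k-1}$ is the second-to-last stop
of $R(0,b)$.
\end{lemma}

\begin{proof}
By \ref{c1}, the route $R(a,N)$ begins with $s_1,\dots,s_{k-1},t_k$ for some
$t_k\ge s_k$. By \ref{c2}, the backbone ends with the sequence obtained from $R(a,N)$ by
replacing $s_1$ with some $t_1\le s_1$. This gives the required stops and the claim
about $t_2$. The stops are unique, because $(t_1,t_2)$ must be the link that contains
the real interval $(s_1,s_2)$. The time-reversed argument therefore produces the same
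stops, and it gives the claim about $t_{k-1}$.
\end{proof}

\subsection{Pinning and pruning}

Tables are modified by two operations. The first makes a given time part of every
completion. The second deletes unnecessary stops.

\myparagraph{Pinning.}
To \emph{pin} a time $m\in[U]$, replace $R$ by the table
\[
R'(a,b)=
\begin{cases}
R(a,m)\cup\{m\}\cup R(m,b)&\text{if } a<m<b,\\
R(a,b)&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:pin}
Pinning preserves coherence, and it preserves validity for each node. Furthermore,
$R'[A]=R[A\cup\{m\}]$ for every $A\subseteq[U]$.
\end{lemma}

\begin{proof}
Two valid routes joined at $m$ form a valid route. If $m\in A$, then no gap of $A$
contains $m$, so $R'[A]=R[A]$. If $m\notin A$, then exactly one gap of $A$ contains $m$,
and the identity follows from the definition of $R'$ on that gap.

By symmetry, it remains to check \ref{c1} for $a<b\le b'$. If $m\notin(a,b')$, neither
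route changes. If $b\le m<b'$, then $R'(a,b)=R(a,b)$ and $R'(a,b')$ begins with
$R(a,m)$, so we use \ref{c1} for $R(a,b)$ and $R(a,m)$. If $a<m<b$, both new routes
begin with $R(a,m)$ followed by $m$, and they continue with $R(m,b)$ and $R(m,b')$,
respectively. When $R(m,b)$ is empty, the first new route is a prefix of the second.
Otherwise we use \ref{c1} for $R(m,b)$ and $R(m,b')$.
\end{proof}

\myparagraph{Pruning.}
Let $R$ be coherent and valid for $v$. Here ``short'' and ``long'' refer to $v$. To
\emph{prune $R$ at $v$}, first make $R(a,b)$ empty for every short interval $(a,b)$.
Then apply the following rules, breaking ties in a fixed way, until none applies.
\begin{enumerate}[label=(p\arabic*),leftmargin=*]
\item\label{p1} Take the \emph{largest} $a$ such that $R(a,N)$ has a second stop $g$ and
$(a,g)$ is short. For this $a$, delete the first stop from every route $R(a,b)$ that has
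at least two stops.
\item\label{p2} Take the \emph{smallest} $b$ such that $R(0,b)$ has a second-to-last
stop $g$ and $(g,b)$ is short. For this $b$, delete the last stop from every route
$R(a,b)$ that has at least two stops.
\item\label{p3} Take three consecutive backbone stops $t^-<t<t^+$ such that $(t^-,t^+)$
is short. Delete $t$ from every route in which it is a stop other than the first or the
last.
\end{enumerate}

\begin{lemma}\label{lem:prune}
Pruning ends after $O(U^3)$ applications of the rules. The resulting table is coherent
and valid for $v$, and it has the following properties.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item\label{r0} If $(a,b)$ is short, then $R(a,b)$ is empty.
\item\label{r1} If $R(a,N)$ has a second stop $g$, then $(a,g)$ is long. If $R(0,b)$ has
a second-to-last stop $g$, then $(g,b)$ is long.
\item\label{r2} The backbone has at most $2X_v-1$ links.
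\end{enumerate}
\end{lemma}

\begin{proof}
A table has $O(U^3)$ stops, and each application deletes at least one. The initial step
preserves validity. It also preserves coherence: a route that stays nonempty belongs to
a long interval, so neither it nor the route of any larger interval changes. We now show
that each rule preserves validity and coherence. Rule \ref{p2} is symmetric to \ref{p1}.

\step{Rule \ref{p1}.}
Let $R(a,b)=(s_1,\dots,s_k)$, with $k\ge2$, be a route that loses its first stop. By
\ref{c1} we have $s_2\le g$. Thus $(a,s_2)$ is short, and the route stays valid.

Condition \ref{c1} could be affected only for routes with left end $a$. Let $b\le b'$.
If $R(a,b)$ has at least two stops, then $R(a,b)$ and $R(a,b')$ lose the same first
stop, and \ref{c1} persists. If $R(a,b)$ has exactly one stop, it is unchanged, while
$R(a,b')$ stays nonempty and its first stop does not decrease. Again \ref{c1} persists.

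For \ref{c2}, consider a changed route $R(a,b)=(s_1,\dots,s_k)$ and the other routes
with right end $b$, which are all unchanged. For $a'<a$, the route $R(a',b)$ ends with
$s_2,\dots,s_k$, as required. For $a<a'<b$, the route $R(a',b)$ has some number $h\le k$
of stops. If $h<k$, then its condition involves only the last $h$ stops of $R(a,b)$,
which are untouched.

It remains to exclude $h=k$. In that case, $R(a',b)=(s,s_2,\dots,s_k)$ with
$s_1\le s<s_2$. Apply Lemma~\ref{lem:align} to $R(a,b)$ and $R(a',b)$ before the
deletion. The link containing $(s_1,s_2)$ also contains $(s,s_2)$. Its right endpoint
is therefore the second stop of both $R(a,N)$ and $R(a',N)$. So $g$ is the second stop of
$R(a',N)$, and $(a',g)\subseteq(a,g)$ is short. This contradicts the maximality of $a$.

\step{Rule \ref{p3}.}
Suppose that $t=s_i$ is deleted from a route $(s_1,\dots,s_k)$, where $1<i<k$. By
Lemma~\ref{lem:align}, $(s_{i-1},s_{i+1})\subseteq(t^-,t^+)$, so the route stays valid.

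For \ref{c1}, let $R(a,b)$ have $k\ge1$ stops, and let $b'\ge b$. The routes $R(a,b)$
and $R(a,b')$ agree in their first $k-1$ positions, and the latter has at least $k$
stops. If $t$ occupies one of the positions $2,\dots,k-1$, then it is deleted from both
routes, and \ref{c1} persists. Otherwise $R(a,b)$ is unchanged. The route $R(a,b')$ is
then either unchanged or loses a stop that has position at least $k$ and is not its
last. So it keeps its first $k-1$ stops, it still has a $k$th stop, and that stop does
not decrease. Condition \ref{c2} is symmetric.

\step{The final table.}
Property \ref{r0} holds after the initial step, and no rule adds stops. Property
\ref{r1} says that \ref{p1} and \ref{p2} do not apply. Property \ref{r2} is trivial if
$|B|\le1$, because $X_v\ge1$. Otherwise, associate with each backbone stop the open
interval between its two neighbors in $B\cup\{0,N\}$. These intervals are long: for the
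first and last stops by \ref{r1}, and for the others because \ref{p3} does not apply.
Each time lies in at most two of them. Thus $|B|\le 2X_v$, and there are $|B|-1$ links.
\end{proof}

\subsection{The algorithm and proof of Lemma~\ref{lem:round}}

For each $t\in[U]$, take an independent Poisson process of rate $c$ on $(0,1]$, and call
its points the \emph{marks} of $t$. Define
\begin{align*}
A_v&=\{\,t\in[U] : t\text{ has a mark in }(0,\,x_v(t)]\,\},\\
M_v&=\{\,t\in[U] : t\text{ has a mark in }(x_v(t),\,x_{p(v)}(t)]\,\},
\end{align*}
where $M_v=\emptyset$ if $v$ is the root. The set $A_v$ is the \emph{sample} at $v$. For
a non-root node we have
\begin{equation}\label{eq:union}
A_{p(v)}=A_v\cup M_v .
\end{equation}
This union need not be disjoint. The algorithm is given in Figure~\ref{fig:round}.

\begin{figure}[ht]
\hrule\medskip
\begin{enumerate}[leftmargin=*,itemsep=1pt]
\item Draw the marks.
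\item For each node $v$, processing parents before children:
  \begin{enumerate}[itemsep=1pt]
  \item Start from a copy of $R_{p(v)}$, or from the full table if $v$ is the root.
  \item Pin the times in $M_v$, in increasing order.
  \item Prune the table at $v$, and call the result $R_v$.
  \end{enumerate}
\item Return the schedule given by $S_v=R_v[A_v]$ for all $v$.
\end{enumerate}
\hrule
\caption{Algorithm $\round_c$.}\label{fig:round}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
\emph{Feasibility.}
A table that is valid for $p(v)$ is valid for $v$. By induction and
Lemmas~\ref{lem:pin} and~\ref{lem:prune}, each $R_v$ is coherent and valid for $v$. All
gaps of $S_v$ are therefore short for $v$, so $S_v$ satisfies the demands at $v$.

Let $v$ be a non-root node, and let $R'$ be its table after pinning and before pruning.
Pruning only deletes stops. So Lemma~\ref{lem:pin} and \eqref{eq:union} give
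\[
S_v=R_v[A_v]\;\subseteq\;R'[A_v]\;=\;R_{p(v)}[A_v\cup M_v]\;=\;S_{p(v)} .
\]
Thus the schedule is feasible for every outcome of the marks.

\step{Independence.}
Fix a node $v$, and write $R=R_v$, $A=A_v$, $X=X_v$ and $\mu=\mu_v$. The table $R$ is
determined by the sets $M_u$ for the nodes $u$ on the path from the root to $v$. For
these nodes $x_u(t)\ge x_v(t)$, so $R$ depends only on the marks of each $t$ that lie in
$(x_v(t),1]$. The sample $A$ depends only on the marks in $(0,x_v(t)]$. Hence $R$ and $A$
are independent.

From now on we condition on $R$. The events ``$t\in A$'' remain independent, with
probabilities $1-e^{-c\,x_v(t)}\le c\,x_v(t)$. In particular,
\begin{equation}\label{eq:sample}
\E\,|A|\le cX,\qquad\qquad \Pr[A\cap(a,b)=\emptyset]=e^{-c\,\mu(a,b)} .
\end{equation}

\step{Counting the stops.}
Say that a gap $(a,b)$ of $A$ \emph{spans} a link $(t,t')$ if $a<t'$, $t<b$, and both
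$(a,t')$ and $(t,b)$ are long. Since the link itself is short, this forces $a<t$ and
$b>t'$. So each link is spanned by at most one gap.

A short gap of $A$ has an empty route, by Lemma~\ref{lem:prune}\ref{r0}. Consider a gap
$(a,b)$ whose route has $k\ge2$ stops, and let $t_1,\dots,t_k$ be as in
Lemma~\ref{lem:align}. By that lemma and Lemma~\ref{lem:prune}\ref{r1}, the intervals
$(a,t_2)$ and $(t_{k-1},b)$ are long. Therefore the gap spans all $k-1$ links
$(t_i,t_{i+1})$. Let $Y$ be the number of long gaps of $A$, and let $Z$ be the number of
spanned links. We have shown that
\begin{equation}\label{eq:count}
|S_v|\;\le\;|A|+Y+Z .
\end{equation}

\step{The long gaps.}
Since $X\ge 1$, there is a largest $a^*\ge0$ such that $(a^*,N)$ is long. A long gap can
start only at some $a\le a^*$. For such an $a$, let $b$ be smallest with $(a,b)$ long. A
long gap starts at $a$ exactly when $a\in A\cup\{0\}$ and $A\cap(a,b)=\emptyset$. These
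two events are independent, and the second has probability at most $e^{-c}$. Also,
$\sum_{a=1}^{a^*}x_v(a)=X-\mu(a^*,N)\le X-1$. Summing over $a=0,\dots,a^*$, we obtain
\begin{equation}\label{eq:Y}
\E\,Y\;\le\;e^{-c}\bigl(1+c\,(X-1)\bigr).
\end{equation}

\step{The spanned links.}
Consider a link $(t,t')$, and let $\gamma=\mu(t,t')\in[0,1)$. Let $\alpha$ be largest
with $(\alpha,t')$ long, and let $\beta$ be smallest with $(t,\beta)$ long. If either
does not exist, the link is never spanned. Otherwise $\alpha<t<t'<\beta$, and
\[
\mu(\alpha,\beta)=\mu(\alpha,t')+\mu(t,\beta)-\mu(t,t')\;\ge\;2-\gamma .
\]
A gap that spans the link contains $(\alpha,\beta)$. By \eqref{eq:sample} and the
convexity of the exponential function, the link is spanned with probability at most
\[
e^{-c(2-\gamma)}\;\le\;e^{-2c}\bigl(1+(e^c-1)\,\gamma\bigr).
\]
There are at most $2X-1$ links, by Lemma~\ref{lem:prune}\ref{r2}, and their masses sum
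to at most $X$. Hence
\begin{equation}\label{eq:Z}
\E\,Z\;\le\;e^{-2c}\bigl(2X-1+(e^c-1)X\bigr)\;=\;(e^{-c}+e^{-2c})\,X-e^{-2c}.
\end{equation}

\step{The total.}
Substituting \eqref{eq:sample}, \eqref{eq:Y} and \eqref{eq:Z} into \eqref{eq:count}
gives
\[
\E\,|S_v|\;\le\;F(c)\,X+e^{-c}\,(1-c-e^{-c})\;\le\;F(c)\,X ,
\]
because $1-c\le e^{-c}$. The bound holds for every value of $R$, so it also holds
without the conditioning.
\end{proof}

\subsection{The approximation ratio}

\begin{theorem}\label{thm:main}
There is a randomized algorithm for $\MLAPD$ that runs in expected polynomial time and
always returns a feasible schedule of cost at most $16/9$ times the optimum of the LP
relaxation. In particular, the integrality gap is at most $16/9$.
\end{theorem}

\begin{proof}
Compute an optimal LP solution $x$, and take $c=1/2$. Then
\[
F(1/2)=\frac12+\frac{3}{2\sqrt e}+\frac1e\;<\;1.77768,
\qquad\text{whereas}\qquad \frac{16}{9}>1.77777 .
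\]
At each node, $\round_c$ performs at most $U$ pins and $O(U^3)$ pruning steps on a table
of size $O(U^3)$. This takes polynomial time.

The marks need not be generated exactly. For each $t$, the values $x_v(t)$ cut
$(0,\max_v x_v(t)]$ into at most $|\calT|$ cells, and the algorithm only needs to know
which cells contain a mark. These events are independent, and a cell of length $\delta$
contains a mark with probability $1-e^{-c\delta}$. Using fair random bits, simulate each
event with error at most $\eta=10^{-5}/(U^2|\calT|)$ in its probability. The output is
still always feasible, and its distribution changes by at most $\eta\,U|\calT|$ in total
variation. Since $|S_v|\le U$ and $X_v\ge1$, the value $\E\,|S_v|$ increases by at most
$10^{-5}X_v$.

By Lemma~\ref{lem:round}, the expected cost is therefore at most $1.7777\,\cost(x)$. By
Markov's inequality, one run has cost at most $\frac{16}{9}\,\cost(x)$ with probability
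bounded below by a positive absolute constant. Repeat the rounding until this happens.
\end{proof}

\section{Lower Bound of 1.442}

The lower bound of $1.245$ from~\cite{jrpd} applies to $\MLAPD$ as well. With many
levels, a standard splitting recurrence gives a larger bound. The same constant appears
in the work of de Bruijn and Erd\H{o}s~\cite{debruijn} on repeatedly subdividing a
circle.

\begin{theorem}\label{thm:gap}
The integrality gap of the LP relaxation is at least $1/\ln2>1.442$, even on paths with
unit costs.
\end{theorem}

\begin{proof}
Let $\calT$ be a path with nodes $1,\dots,U$, rooted at node $1$, with all costs equal
to $1$. A \emph{window} is a set of consecutive times in $[U]$. Node $\ell$ has one
demand for each window of size $\ell$. Setting $x_\ell(t)=1/\ell$ gives a feasible
fractional solution of cost at most $U(1+\ln U)$.

Take any feasible schedule, and let $h(t)$ be the number of nodes served at time $t$.
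These nodes form a prefix of the path. So every window of size $\ell\ge1$ contains a time
$t$ with $h(t)\ge\ell$. We claim that every window $W$ of size $\ell$ satisfies
\[
\sum_{t\in W}h(t)\;\ge\;(\ell+1)\log_2(\ell+1)-\ell .
\]
This is trivial for $\ell=0$. For $\ell\ge1$, remove from $W$ a time with $h(t)\ge\ell$.
Two windows remain, of sizes $\ell_1,\ell_2\ge0$ with $\ell_1+\ell_2=\ell-1$. By
induction and the convexity of $z\log_2 z$, the sum over $W$ is at least
\[
\ell+(\ell+1)\log_2\frac{\ell+1}{2}-(\ell-1)\;=\;(\ell+1)\log_2(\ell+1)-\ell ,
\]
which proves the claim. With $W=[U]$, the schedule costs at least $U\log_2U-U$. Letting
$U\to\infty$ completes the proof.
\end{proof}

\section{Final Comments}

On arbitrary trees, the integrality gap of the standard relaxation of $\MLAPD$ lies
between $1.442$ and $1.778$. Its exact value is open. Optimizing $c$ changes our upper
bound only slightly, to about $1.7770$. For two levels, the ratio $1.574$
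of~\cite{jrpd} remains better than ours.

The analysis uses the independence of the table and the sample at every node. We do not
know a deterministic polynomial-time algorithm with ratio below $2$.

Finally, our result is for deadlines only. With general waiting costs, one must also
control the probability that the schedule misses an interval whose mass is slightly
less than $1$. Pruning can create such a miss at any ancestor of the demand's node, and
we have not been able to limit these misses cheaply enough. Whether the factor of $2$
can be beaten for general waiting costs, and hence for the assembly problem
of~\cite{lrs}, remains open.

\end{document}
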